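\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\re{\operatorname{Re}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\cA{\mathcal{A}}
\def\br{\mathbf{r}}
\def\bq{\mathbf{q}}
\newcommand{\wn}[1]{[\![#1]\!]}

\begin{document}

\title[Sharp stability criteria for transonic shocks]{Sharp Stability Criteria for Steady Transonic Euler Shocks in Quasi-One-Dimensional Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the full Euler equations of a polytropic gas with prescribed exit pressure, we prove that all steady transonic shocks in all divergent nozzles are dynamically stable if and only if $\gamma\le3$. The slope of the nozzle and the strength of the shock are arbitrary. For $\gamma>3$ we determine exactly which shocks are stable in every divergent nozzle. For every $\gamma>1$, widening at the shock alone does not ensure stability. For barotropic gases we find the necessary and sufficient condition for asymptotic stability. Perturbations need only be piecewise Lipschitz, and no derivatives are lost.
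\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the quasi-one-dimensional model, a gas with density $\rho$, velocity $u$ and pressure $p$ moves through a nozzle $l\le x\le L$ of cross-section $a(x)$ according to
\begin{equation}\label{euler}
\begin{aligned}
&(a\rho)_t+(a\rho u)_x=0,\\
&(a\rho u)_t+(a\rho u^2)_x+ap_x=0,\\
&\Big(a\big(\tfrac12\rho u^2+\tfrac{p}{\gamma-1}\big)\Big)_t+\Big(au\big(\tfrac12\rho u^2+\tfrac{\gamma p}{\gamma-1}\big)\Big)_x=0 .
\end{aligned}
\end{equation}
We take $a>0$ of class $C^2$ and consider two gases. The {\it polytropic} gas obeys all three equations with $\gamma>1$. Its state is $U=(\rho,u,p)$ and its sound speed is $c=\sqrt{\gamma p/\rho}$. The {\it barotropic} gas obeys the first two, with a smooth law $p(\rho)$ such that $p'>0$ and $p''\ge0$. Then $U=(\rho,u)$ and $c=\sqrt{p'(\rho)}$.

In a smooth steady flow the mass flux $a\rho u$, the entropy and the Bernoulli function are constant. Away from sonic states, $U(x)$ is therefore a smooth function of $a(x)$, and
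\begin{equation}\label{steady}
(1-u^2/c^2)\,u'/u=-a'/a .
\end{equation}

\begin{defn}
A steady transonic shock consists of a steady flow $\bar U_-$ on $[l,x_0]$ with $u>c$ and a steady flow $\bar U_+$ on $[x_0,L]$ with $0<u<c$, both away from vacuum, joined at $x_0\in(l,L)$ by the Rankine--Hugoniot conditions with speed zero.
\end{defn}

We continue $\bar U_\pm$ slightly past $x_0$ as steady flows, normalize $a(x_0)=1$, and write
\[
v=\bar u_-(x_0),\qquad u_0=\bar u_+(x_0)<v,\qquad c_0=\bar c_+(x_0),\qquad M=u_0/c_0 .
\]
For the polytropic gas, Prandtl's relation reads $u_0(v-u_0)=2(c_0^2-u_0^2)/(\gamma+1)$. The Mach number $M$ measures the strength of the shock, and its admissible range is $\frac{\gamma-1}{2\gamma}<M^2<1$. Set
\begin{equation}\label{thmu}
\theta=\frac{2(\gamma-1)}{\gamma+1}(1-M^2)\in\Big(0,\frac{\gamma-1}{\gamma}\Big),\qquad \mu=(\gamma-1)M^2 .
\end{equation}
For the barotropic gas set $\theta=\mu=0$.

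These flows are described in \cite{CF,EGM,LiuARMA}. Liu \cite{Liu} showed, for weak shocks in slowly varying nozzles, that $a'(x_0)>0$ gives stability and $a'(x_0)<0$ instability. Xin and Yin \cite{XY} treated piecewise smooth symmetric flows in slowly widening nozzles. For the barotropic gas, Rauch, Xie and Xin \cite{RXX} removed the restrictions on slope and strength. They proved exponential stability when $a'(x_0)>0$, for perturbations small in $H^{17}$. Ohnawa and Suzuki \cite{OS}, also for the barotropic gas with $a'(x_0)>0$, work in $H^2$ and allow a sonic throat upstream. For the polytropic gas with $1<\gamma<3$, Qu, Wang, Yu and Zhang \cite{QWYZ}, following \cite{ZQY}, proved $C^1$ existence and uniform exponential stability of shocks driven by small periodic boundary data. They assume that $a'/a$ is positive and small in relation to the Bernoulli constant and, for $\gamma$ near $1$, that the inlet Mach number is below a critical value. They leave general nozzles open.

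The difficulty with the polytropic gas is that a moving shock emits entropy waves. These generate sound wherever the section varies, and the sound returns to the shock. This cycle is well known in acoustics and astrophysics \cite{MC,FT,Fog}, and it destroys the energy identity of \cite{RXX}. We determine when it can cause instability.

Consider \eqref{euler} with the conditions
\begin{equation}\label{ibc}
U(0,\cdot)=U_0,\qquad U(t,l)=\bar U_-(l)+b_l(t),\qquad p(t,L)=\bar p_+(L)+b_r(t),
\end{equation}
where $b=(b_l,b_r)$ is Lipschitz. A {\it solution} is Lipschitz on each side of a single curve $x=x_0+s(t)$, across which the Rankine--Hugoniot conditions hold. Initial data are always assumed to be Lipschitz on each side of one jump, to agree with the boundary conditions at $t=0$, and to satisfy the Rankine--Hugoniot conditions at the jump for some speed. Nothing is required of their derivatives at these three points. For $m=0,1$ put
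\[
d_m(U)=|s|+\|U-\bar U_-\|_{W^{m,\infty}(l,x_0+s)}+\|U-\bar U_+\|_{W^{m,\infty}(x_0+s,L)} .
\]
When $d_0$ is small, the jump is a Lax shock.

The next two notions refer to $b=0$. The steady shock is {\it asymptotically stable} if, for each $\delta>0$, all data with $d_1(U_0)$ small enough have a global solution with $d_1(U(t))\le\delta$ and $d_1(U(t))\to0$. It is {\it unstable} if there are $\delta_0>0$ and data with $d_1(U_0)$ arbitrarily small whose solutions reach $d_0(U(t))\ge\delta_0$ in finite time.

For the polytropic gas define
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(\gamma,M)=\min_{0\le r\le1}\big(2\ell(r)-\sqrt{n(r)}\,\big),\\
\ell(r)=1-r+(\gamma-1)(1-\theta)r-\tfrac14\theta\mu,\\
n(r)=(\mu-\theta)^2(1-r)+(\gamma-1)\mu(1-2\theta)^2r .
\end{gathered}
\end{equation}
Lemma \ref{lem:Phi} shows that $\Phi>0$ for every shock if $1<\gamma\le3$, and that $\Phi<0$ if $(\gamma-1)M^2>2$.

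\begin{thm}\label{main}
Consider a steady transonic shock, and assume one of the following.
\begin{itemize}
\item[(H1)] The gas is barotropic.
\item[(H2)] The gas is polytropic, $a'\ge0$ on $[x_0,L]$, and either $\gamma\le3$ or, more generally, $\Phi(\gamma,M)\ge0$.
\end{itemize}

{\rm(i)} The shock is asymptotically stable if and only if
\begin{equation}\label{widen}
(x-x_0)\big(a(x)-a(x_0)\big)>0\quad\text{for all $x\ne x_0$ near $x_0$}.
\end{equation}

{\rm(ii)} Let $a'(x_0)>0$. There are $\ep_0,\beta,C>0$ such that, if $d_1(U_0)+\|b\|_{W^{1,\infty}}\le\ep_0$, then \eqref{euler}, \eqref{ibc} has a unique global solution, and
\begin{equation}\label{decay}
d_1(U(t))\le Ce^{-\beta t}d_1(U_0)+C\sup_{0\le \tau\le t}e^{-\beta(t-\tau)}\big(|b(\tau)|+|b'(\tau)|\big).
\end{equation}
If $b$ is periodic, there is a solution with the same period to which all these solutions converge exponentially. This convergence is uniform in the coordinates \eqref{coord}, which fix the shock.

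{\rm(iii)} If $b=0$ and the left side of \eqref{widen} is at least $c_1|x-x_0|^{m+1}$ near $x_0$, with $c_1>0$ and $m>1$, then $d_1(U(t))=O(t^{-1/(m-1)})$ for small data.
\end{thm}

Neither the condition on $\Phi$ nor the condition on $a'$ in (H2) can be dropped.

\begin{thm}\label{sharp}
Let the gas be polytropic, with any $\gamma>1$, and let $M$ be admissible.

{\rm(i)} If $\Phi(\gamma,M)<0$, some smooth nozzle with $a'>0$ on $[l,L]$ carries an unstable steady transonic shock with this $M$.

{\rm(ii)} For any $m\in\mathbb N$ and $\eta>0$, some smooth nozzle with $a'(x_0)>0$ and $\|a-1\|_{C^m}\le\eta$ carries an unstable steady transonic shock with this $M$.
\end{thm}

\begin{cor}
A polytropic shock with parameters $(\gamma,M)$ is asymptotically stable in every nozzle with $a'>0$ if and only if $\Phi(\gamma,M)\ge0$. This is the case for all admissible $M$ if and only if $\gamma\le3$.
\end{cor}

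\begin{rmk}
Under {\rm(H1)}, Theorem \ref{main} replaces the hypothesis $a'(x_0)>0$ of \cite{RXX} by the exact condition, and replaces $H^{17}$ by $W^{1,\infty}$. Under {\rm(H2)} it removes the restrictions of \cite{QWYZ} on slope and Mach number, in the Lipschitz class. We do not study higher regularity, or the sonic throat of \cite{OS}.
\end{rmk}

\begin{rmk}
Theorem \ref{sharp}{\rm(ii)} shows that the theorem of \cite{RXX} is false for the full Euler system, even for air. The nozzles there are long and slightly corrugated.
\end{rmk}

\begin{rmk}
Our linearized variables and the integral form of the dispersion relation are adapted from \cite{MC,FT,Fog}. Passing from spectral to nonlinear stability by a high-frequency damping estimate is an idea found in \cite{MZ} and, for discontinuous waves in Lipschitz norms, in \cite{FR}. The main new ingredient is the bound \eqref{Jbound} on the sound produced by entropy waves, which is sharp over all widening nozzles.
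\end{rmk}

In Section 2 the problem is written as a first order system on fixed intervals. Section 3 locates the spectrum, derives uniform estimates and proves Theorem \ref{main}. The nozzles of Theorem \ref{sharp} are built in Section 4.

\section{Transformation of the Problem}

From now on $\rho,u,c$ denote the steady flow on either side of the shock, and $Z=uc$. Let $(\tilde\rho,\tilde u,\tilde p)=U-\bar U_\pm$ and
\[
F=u\tilde u+\frac{\tilde p}{\rho},\qquad G=\frac{\tilde u}{u}+\frac{\tilde p}{\rho c^2},\qquad \sigma=\frac{\tilde p}{\rho c^2}-\frac{\tilde\rho}{\rho}.
\]
For the barotropic gas $\tilde p$ stands for $c^2\tilde\rho$, so that $\sigma=0$ and this component is discarded. The change of unknowns is invertible because $u\neq c$. The linearized equations for the pressure, velocity and entropy are
\begin{equation}\label{lin}
\frac{\tilde p_t}{\rho c^2}+uG_x=0,\qquad \tilde u_t+F_x=uu'\sigma,\qquad \sigma_t+u\sigma_x=0,
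\end{equation}
where
\[
\frac{\tilde p}{\rho c^2}=\frac{F-u^2G}{c^2-u^2},\qquad \tilde u=\frac{u(c^2G-F)}{c^2-u^2}.
\]
In terms of $w_\pm=Z^{-1/2}F\pm Z^{1/2}G$, the first two equations become
\begin{equation}\label{wpm}
\frac{\partial_tw_\pm}{u\pm c}+\partial_xw_\pm=-\frac{Z'}{2Z}\,w_\mp+Z^{-1/2}uu'\sigma .
\end{equation}
Thus $w=(w_-,\sigma,w_+)$ satisfies $w_t+\Lambda w_x=Qw$ to first order. Here $\Lambda=\operatorname{diag}(u-c,u,u+c)$, and $Q$ is $C^1$ with zero diagonal. The exact equations have the form
\[
w_t+\cA_0(x,w)w_x=H(x,w),\qquad \cA_0(x,0)=\Lambda,\quad H(x,0)=0,\quad H_w(x,0)=Q .
\]
The coefficients are smooth in $w$, and in $x$ they are $C^2$ and $C^1$ respectively. By strict hyperbolicity there is a $C^2$ matrix $P(x,w)$, with $P(x,0)=I$, such that $P\cA_0P^{-1}$ is diagonal.

At the shock, the steady states $\bar U_\pm(x_0+s)$ depend on $s$ only through
\[
\alpha=\alpha(s):=a(x_0+s)-1 .
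\]
For all $\alpha$ they have the same mass flux and, in the polytropic case, the same Bernoulli function. The jump of $\rho u^2+p$ between them is $\rho_0u_0(v-u_0)\alpha+O(\alpha^2)$, where $\rho_0=\bar\rho_+(x_0)$. With the upstream flow unperturbed, the linearized jump conditions for mass, momentum and energy are therefore
\begin{gather*}
G-\sigma=\Big(\frac1{u_0}-\frac1v\Big)s',\qquad F+u_0^2(G-\sigma)=-u_0(v-u_0)\alpha,\\
F+\frac{c_0^2\sigma}{\gamma-1}=-(v-u_0)s' .
\end{gather*}
The last is replaced by $\sigma=0$ for the barotropic gas. By Prandtl's relation, $\theta=(\gamma-1)u_0(v-u_0)/c_0^2$ in the polytropic case. For both gases the solution is
\begin{equation}\label{RH}
\begin{pmatrix}F/u_0\\ u_0G\\ u_0\sigma\end{pmatrix}(x_0+)
=\frac{v-u_0}{v}\begin{pmatrix}-s'-v\alpha\\ (1-\theta)s'+\mu v\alpha\\ -\theta s'+\mu v\alpha\end{pmatrix}.
\end{equation}
If $\alpha=0$, then $w_-$ is a nonzero multiple of $s'$, and
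\begin{equation}\label{refl}
w_+=\frac{M-(1-\theta)}{M+(1-\theta)}\,w_- .
\end{equation}
By the implicit function theorem, the nonlinear jump conditions thus determine $s'$ and the downstream values of $w_+$ and $\sigma$ as smooth functions of $\alpha$, the downstream value of $w_-$, and the upstream trace. At the exit, the condition $\tilde p=0$ means
\begin{equation}\label{exit}
F=u^2G,\qquad\text{that is,}\qquad w_-=-\frac{c-u}{c+u}\,w_+ .
\end{equation}

To fix the shock, let $\chi$ be affine on $[l,x_0]$ and on $[x_0,L]$, with $\chi(l)=\chi(L)=0$ and $\chi(x_0)=1$, and set
\begin{equation}\label{coord}
x=\xi+\chi(\xi)s(t).
\end{equation}
We collect the upstream and downstream unknowns in one vector, still called $w$. Each component lives on one of the two intervals, and $\Lambda,Q,\cA_0,P$ are block diagonal. The characteristics of each component enter its interval at one end and leave at the other. Let $w^\inn$ and $w^\out$ be the vectors of values at these ends. The problem is now
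\begin{equation}\label{NL}
\left\{\begin{aligned}
&w_t+\cA w_\xi=H(x,w),\qquad \cA:=\frac{\cA_0(x,w)-\chi s'I}{1+\chi's},\\
&w^\inn=\Gamma(w^\out,\alpha(s),b),\qquad s'=\Gamma_0(w^\out,\alpha(s)),
\end{aligned}\right.
\end{equation}
where $\Gamma$ and $\Gamma_0$ are smooth and vanish at the origin. For small perturbations, $d_m(U)$ is comparable to $|s|+\|w\|_{W^{m,\infty}}$.

Let $R=\partial\Gamma/\partial w^\out(0)$. Its upstream rows vanish, it does not involve the outgoing entropy at $L$, and the coefficients in \eqref{refl} and \eqref{exit} have modulus less than one. We multiply the upstream components by a large constant and the downstream entropy by a small one. This keeps the diagonal of $Q$ zero and gives
\begin{equation}\label{R}
\|R\|<1\quad\text{as an operator in the maximum norm.}
\end{equation}

All our estimates come from the linear problem
\begin{equation}\label{L}
\left\{\begin{aligned}
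&W_t+\Lambda^\sharp(t,\xi) W_\xi=Q(\xi)W+f,\\
&W^\inn=RW^\out+\br S+g,\qquad S'=\bq\cdot W^\out+q_0S+h,
\end{aligned}\right.
\end{equation}
in which $\Lambda^\sharp$ is diagonal, Lipschitz and close to $\Lambda(\xi)$, and $\br,\bq,q_0$ are constants. The {\it linearization} of \eqref{NL} has $\Lambda^\sharp=\Lambda$ and
\begin{equation}\label{coef}
\br=a'(x_0)\,\partial_\alpha\Gamma(0),\qquad \bq=\partial\Gamma_0/\partial w^\out(0),\qquad q_0=a'(x_0)\,\partial_\alpha\Gamma_0(0).
\end{equation}
The {\it resolvent problem} is \eqref{L} with $\Lambda^\sharp=\Lambda$ and with time derivatives replaced by $\lambda\in\mathbb C$. We call $\lambda$ an {\it eigenvalue} if this problem has a nonzero solution with $f,g,h=0$.

\section{Proof of the Main Theorem}

\subsection{Linear Estimates.}
On the subsonic side put
\[
y=\int_{x_0}^x\frac{c\,dx}{c^2-u^2}\in[0,Y],\qquad \varpi=\int_{x_0}^x\frac{u\,dx}{c^2-u^2},\qquad \tau(y)=\int_0^y\frac cu\,dy .
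\]
For solutions of the form $e^{\lambda(t+\varpi)}(F,G,\sigma)(y)$, the system \eqref{lin} reads
\[
G_y=-\lambda F/Z,\qquad F_y=-\lambda ZG+uu_y\sigma,\qquad \sigma=\sigma(0)e^{-\lambda\tau}.
\]
Let $(F_*,G_*)$ solve
\begin{equation}\label{ref}
G_{*y}=-\lambda F_*/Z,\qquad F_{*y}=-\lambda ZG_*,\qquad G_*(Y)=1,\quad F_*(Y)=u(Y)^2 .
\end{equation}
With $Z_0=u_0c_0$, define the entire functions
\begin{equation}\label{AB}
\begin{gathered}
X=G_*(0),\qquad \Xi=\frac{F_*(0)}{Z_0},\qquad J=-\frac1{u_0^2}\int_0^Yuu_y\,e^{-\lambda\tau}G_*\,dy,\\
A=X+\frac{1-\theta}{M}\,\Xi-\theta J,\qquad B=X+\frac{\mu}{M}\,\Xi+\mu J .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:disp}
The solution whose values at $x_0$ are given by \eqref{RH}, with constants $(\varsigma,\alpha)$ in place of $(s',\alpha)$, satisfies \eqref{exit} if and only if $\varsigma A+v\alpha B=0$. The eigenvalues of the linearization are the zeros of
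\[
D(\lambda)=\lambda A(\lambda)+kB(\lambda),\qquad k:=va'(x_0).
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{wr}
(FG_*-GF_*)_y=uu_y\,\sigma\, G_* ,
\end{equation}
and \eqref{exit} says that $FG_*-GF_*$ vanishes at $Y$. By integration and \eqref{RH}, its value there is $-u_0(v-u_0)v^{-1}(\varsigma A+v\alpha B)$. An eigenfunction vanishes upstream, where it solves a linear differential equation with zero data at $l$. Downstream it is given by $\varsigma=\lambda S$ and $\alpha=a'(x_0)S$, so $S\ne0$ and the second claim follows.
\end{proof}

The following lemma takes the place of the energy identity of \cite{RXX}.

\begin{lem}\label{lem:key}
Under {\rm(H1)} or {\rm(H2)}, $\re(A\bar B)>0$ whenever $\re\lambda\ge0$. Hence $A$ has no zero with $\re\lambda\ge0$, and neither has $D$ if $a'(x_0)>0$.
\end{lem}

\begin{proof}
Step 1. Acoustic flux. Let $E=(|G_*|^2+|F_*|^2/Z^2)^{1/2}$, which is positive. By \eqref{ref},
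\[
\big(\re F_*\bar G_*\big)_y=-(\re\lambda)ZE^2\le0,
\]
so $\re F_*\bar G_*\ge u(Y)^2>0$ on $[0,Y]$. In particular $\nu:=\re(\Xi\bar X)>0$. Under (H1), $\re(A\bar B)=|X|^2+\nu/M>0$. From here on assume (H2).

Step 2. The sound produced by entropy waves. By \eqref{ref} and Step 1,
\[
(E^2)_y=-\frac{4\re\lambda}{Z}\re F_*\bar G_*-\frac{2Z_y}{Z}\big(E^2-|G_*|^2\big)\le-\frac{2Z_y}{Z}\big(E^2-|G_*|^2\big).
\]
Since $a'\ge0$, we have $u_y\le0$ by \eqref{steady}, and then $c_y\ge0$ by Bernoulli's law. Thus $-Z_y/Z\le-u_y/u$, and
\[
(u^2E)_y\le 2uu_yE-uu_y\frac{E^2-|G_*|^2}{E}=uu_y\Big(E+\frac{|G_*|^2}{E}\Big)\le2uu_y|G_*| .
\]
Integrating, and using $|e^{-\lambda\tau}|\le1$ and $u^2E(Y)>0$, we obtain
\begin{equation}\label{Jbound}
|J|<\tfrac12\big(|X|^2+|\Xi|^2\big)^{1/2}.
\end{equation}

Step 3. The sign. Rescale $(X,\Xi,J)$ so that $|X|^2+|\Xi|^2=1$, and put $r=|\Xi|^2$. Expanding \eqref{AB} gives
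\begin{equation}\label{expand}
\begin{aligned}
\re(A\bar B)={}&1-r+(\gamma-1)(1-\theta)r+(1-\theta+\mu)\frac{\nu}{M}-\theta\mu|J|^2\\
&+\re\Big(\bar J\Big[(\mu-\theta)X+\frac{\mu(1-2\theta)}{M}\,\Xi\Big]\Big).
\end{aligned}
\end{equation}
Let $m_1=|\mu-\theta|$, $m_2=\mu|1-2\theta|$ and $m_3=1-\theta+\mu$. By \eqref{Jbound},
\[
2\re(A\bar B)>2\ell(r)+2m_3\frac{\nu}{M}-\Big(n(r)+2m_1m_2\frac{\nu}{M}\Big)^{1/2}.
\]
Since $2\ell\ge\sqrt n$, squaring shows that the right side is nonnegative if $4\ell m_3\ge m_1m_2$. As $M<1$, we have $2\ell\ge\sqrt n\ge\min(m_1,m_2)$. It remains to check that $2m_3\ge\max(m_1,m_2)$. Clearly $m_2\le\mu\le m_3$, and $m_1\le m_3$ if $\mu\ge\theta$. If $\mu<\theta$, the lower bound on $M^2$ gives
\[
m_1<\frac{(\gamma-1)(3-\gamma)}{2\gamma}<\frac12,
\]
so that $m_3=1-m_1>m_1$.

Finally, $\re(D\bar A)=(\re\lambda)|A|^2+k\re(A\bar B)>0$ if $k>0$.
\end{proof}

\begin{lem}\label{lem:Phi}
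If $1<\gamma\le3$, then $\Phi(\gamma,M)>0$ for all admissible $M$. If $\mu>2$, then $\Phi(\gamma,M)<0$.
\end{lem}

\begin{proof}
Let $j=\gamma-1\in(0,2]$. Since $2\sqrt n\le n/j+j$ and $\ell,n$ are affine, it suffices to prove $4\ell>n/j+j$ at $r=0$ and $r=1$. By \eqref{thmu}, $\mu+\theta<j$. Hence
\[
\frac{(\mu-\theta)^2}{j}+\theta\mu+j\le\frac{\mu^2+\theta^2}{j}+j<2j\le4,
\]
which is the inequality at $r=0$. At $r=1$ it reads $3-4\theta>M^2(1-3\theta+4\theta^2)$. Here $\theta<2/3$ and $\theta\le1-M^2$, so the right side is at most $M^2\le1-\theta<3-4\theta$.

If $\mu>2$, then $2\ell(0)-\sqrt{n(0)}=\frac12(2-\mu)(2+\theta)<0$.
\end{proof}

We now turn spectral information into estimates in the maximum norm $\|\cdot\|$. The next three lemmas hold for arbitrary constants $\br,\bq,q_0$.

\begin{lem}\label{lem:tr}
Let $\Lambda^\sharp$ be Lipschitz and uniformly close to $\Lambda$. For bounded measurable data, the problem $z_t+\Lambda^\sharp z_\xi=f$, $z^\inn=Rz^\out+g$ on $[0,T]$, with $z(0)$ given, has a unique bounded solution, and
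\[
\|z\|\le C\big(\|z(0)\|+\|g\|+\min(T,1)\|f\|\big),
\]
with $C$ independent of $T$.
\end{lem}

\begin{proof}
The characteristic flows are bi-Lipschitz. A backward characteristic reaches $t=0$ or its inflow end within time $C\min(T,1)$. Integration along it turns the problem into a fixed point equation in $L^\infty$ with contraction constant $\|R\|<1$.
\end{proof}

Iterating this lemma on short time steps solves \eqref{L} with $\Lambda^\sharp=\Lambda$, uniquely and with at most exponential growth. For distinct components $i,j$ on the same interval let $\omega_{ij}=Q_{ij}\Lambda_j/(\Lambda_i-\Lambda_j)$, and let $\omega_{ij}=0$ otherwise. Then $\omega$ is $C^1$ and, because the diagonal of $Q$ vanishes,
\begin{equation}\label{omega}
Q_{ij}+\omega_{ij}(1-\Lambda_i/\Lambda_j)=0\quad\text{for all }i,j .
\end{equation}

\begin{lem}\label{lem:res}
There are finitely many eigenvalues with $\re\lambda\ge0$. On a closed subset of $\{\re\lambda\ge0\}$ free of eigenvalues, the resolvent problem is uniquely solvable, and
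\[
\|W\|+|S|\le C\big(\|f\|_{L^2}+|g|+|h|\big).
\]
\end{lem}

\begin{proof}
By variation of constants the problem is a square linear system for $(W^\inn,S)$ with entire coefficients. So it suffices to prove the estimate for large $|\lambda|$. By \eqref{omega}, $z=W+\lambda^{-1}\omega W$ satisfies
\[
\lambda z+\Lambda z_\xi=O\big(|W|/|\lambda|+|f|\big).
\]
Integrate each component from its inflow end. The integrating factors have modulus at most one, since $\re\lambda\ge0$. We get
\[
\|W\|\le\|R\|\,\|W\|+C\big(\|W\|/|\lambda|+|S|+\|f\|_{L^2}+|g|\big).
\]
Also $|S|\le C(\|W\|+|h|)/|\lambda|$. Now use \eqref{R}.
\end{proof}

Let $K\phi(t)=\int_0^te^{-(t-t')}\phi(t')\,dt'$.

\begin{lem}\label{lem:est}
There are $\delta,C>0$, independent of $T$, with the following property. Let $(W,S)$ be a Lipschitz solution of \eqref{L} on $[0,T]$, with $|\Lambda^\sharp-\Lambda|+|\partial_t\Lambda^\sharp|\le\delta$. Put $N=\|(W,S)\|$ and $d=\|(W,S)(0)\|+\|(f,g,h)\|$. Then
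\begin{equation}\label{damp}
N\le C\big(d+\|(KW,KS)\|\big).
\end{equation}
If there is no eigenvalue with $\re\lambda\ge0$, then
\begin{equation}\label{full}
N\le Cd .
\end{equation}
\end{lem}

\begin{proof}
Step 1. Smoothing in time. Let $(V,\Sigma)=(KW,KS)$ and $\Theta=(\Lambda^\sharp)^{-1}-\Lambda^{-1}$. The differential equation can be written as
\[
W_\xi+\Lambda^{-1}(W_t-QW)=-(\Theta W)_t+O(\delta N+d).
\]
Apply $K$, using $(K\phi)_t=\phi-K\phi$ and $K\phi_t=(K\phi)_t-e^{-t}\phi(0)$. It follows that $(V,\Sigma)$ solves \eqref{L} with $\Lambda^\sharp=\Lambda$, zero initial data, and forcing terms of size $O(\delta N+d)$. Moreover $V_t=W-V$ and $\Sigma'=S-\Sigma$. In particular $(V,\Sigma)$ has Lipschitz constant $O(N+d)$.

Step 2. Damping. Let $N_1=\|(V,\Sigma)\|$. By Step 1, $|S|\le|\Sigma'|+|\Sigma|=O(N_1+\delta N+d)$, and for components on the same interval
\[
(\partial_t+\Lambda^\sharp_i\partial_\xi)V_j=(1-\Lambda_i/\Lambda_j)W_j+O(N_1+\delta N+d).
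\]
By \eqref{omega}, the function $z=W+\omega V$ therefore satisfies
\[
z_t+\Lambda^\sharp z_\xi=O(N_1+\delta N+d),\qquad z^\inn=Rz^\out+O(N_1+\delta N+d).
\]
Lemma \ref{lem:tr} gives $N\le C(N_1+\delta N+d)$, and \eqref{damp} follows for small $\delta$.

Step 3. Use of the spectrum. Consider \eqref{L} with $\Lambda^\sharp=\Lambda$, zero initial data, and bounded forcing cut off after time $t$. For large $\re\lambda$ the Laplace transform of the solution solves the resolvent problem. By Lemma \ref{lem:res} it extends to the Hardy space $H^2$ of the right half plane. The Paley--Wiener theorem then bounds the $L^2$ norm of the solution over $[0,t]$ by that of the forcing, with a constant independent of $t$.

Apply this to $e^{\beta_0t}(V,\Sigma)$, with $\beta_0>0$ so small that the extra forcing $\beta_0e^{\beta_0t}(V,\Sigma)$ is absorbed. Extending $(V,\Sigma)$ by zero to negative times, we find
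\[
\int_{t-1}^t\big(\|V\|_{L^2}^2+|\Sigma|^2\big)\,dt'\le C(\delta N+d)^2,\qquad 0\le t\le T .
\]
Interpolation with the Lipschitz bound of Step 1 yields $N_1\le\eta(N+d)+C_\eta(\delta N+d)$ for every $\eta>0$. Insert this in \eqref{damp}, and choose first $\eta$ and then $\delta$ small.
\end{proof}

Define
\[
\wn{\phi}_T=\sup_{0\le t\le T}e^{\beta t}\|\phi(t)\| .
\]
The pair $e^{\beta t}(W,S)$ solves \eqref{L} with the weighted forcing and an additional forcing $\beta e^{\beta t}(W,S)$. For small $\beta>0$ this can be absorbed. So Lemma \ref{lem:est} also holds with $(W,S,f,g,h)$ replaced by $e^{\beta t}(W,S,f,g,h)$. We fix such a $\beta$.

\subsection{Uniform A Priori Estimates.}
We begin with local existence in the Lipschitz class.

\begin{lem}\label{lem:loc}
There are $T_1,C_0>0$ such that, if $\ep=|s(0)|+\|w(0)\|_{W^{1,\infty}}+\|b\|_{W^{1,\infty}}$ is small, then \eqref{NL} has a unique Lipschitz solution on $[0,T_1]$. It satisfies $|w_t|,|w_\xi|\le C_0\ep$ and $|w|+|s|\le C\ep$.
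\end{lem}

\begin{proof}
Let $T_1=1/C_0$ and let $C_0\ep$ be small. The constants $C$ below do not depend on $C_0$. Let $\mathcal K$ be the set of functions $\hat w$ with $\hat w(0)=w(0)$ and $|\hat w_t|,|\hat w_\xi|\le C_0\ep$. It is convex and compact in the uniform norm, and $|\hat w|\le2\ep$ on it.

Given $\hat w\in\mathcal K$, solve $s'=\Gamma_0(\hat w^\out,\alpha(s))$. Then $|s|+|s'|\le C\ep$ and $|s''|\le CC_0\ep$. Evaluate $\cA$ and $f=H$ at $(\hat w,s)$, and let $g=\Gamma(\hat w^\out,\alpha(s),b)-R\hat w^\out$. We have
\[
|f|\le C\ep,\qquad |f_t|+|\cA_t|\le CC_0\ep,\qquad |g'|\le C(\ep+C_0\ep^2).
\]
To solve the linear problem $w_t+\cA w_\xi=f$, $w^\inn=Rw^\out+g$, first solve
\[
z_t+\cA z_\xi=f_t+\cA_t\cA^{-1}(z-f),\qquad z^\inn=Rz^\out+g',
\]
with $z(0)=f(0)-\cA(0)w_\xi(0)$. For $Pz$ this is the problem of Lemma \ref{lem:tr}, up to undifferentiated terms with coefficients $O(C_0\ep)$ in the equation and the boundary condition. A Neumann series gives a solution with $\|z\|\le C(\ep+C_0\ep^2+T_1C_0\ep)\le C\ep$.

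Let $w=w(0)+\int_0^tz\,dt'$. The distribution $w_\xi+\cA^{-1}(z-f)$ is independent of $t$ and vanishes initially. Together with the compatibility of the data, this shows that $w$ solves the linear problem, and $|w_t|+|w_\xi|\le C\ep$. Taking $C_0$ larger than this $C$, we have $w\in\mathcal K$. Lemma \ref{lem:tr} applied to $Pw$ gives uniqueness for the linear problem. By compactness the map $\hat w\mapsto w$ is therefore continuous, and Schauder's theorem gives a fixed point.

For uniqueness, let $(w^1,s^1)$ and $(w^2,s^2)$ be Lipschitz solutions that agree and are small at some time. On a following interval of length $T$, let $N$ be the maximum of $W=P(w^1-w^2)$, with $P$ evaluated on the first solution. Then $|s^1-s^2|\le CTN$. In Lemma \ref{lem:tr} for $W$, we have $\|f\|\le C'N$, where $C'$ depends on the Lipschitz norms, and $\|g\|\le C(\ep+C'T)N$. Hence $N=0$ for small $T$.
\end{proof}

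Call $(w,s)$ a {\it $\delta$-solution} on $[0,T]$ if it solves \eqref{NL} and $w,w_t,w_\xi,s,b,b'$ are bounded by $\delta$. Then $|s'|+|s''|\le C\delta$. Restarting Lemma \ref{lem:loc} at successive times gives the following {\it continuation principle}. There is $C_1$ such that, if given data and all their $\delta$-solutions obey $d_1(U(t))+\|b\|_{W^{1,\infty}}\le\delta/C_1$, then there is a global $\delta$-solution.

\begin{prop}\label{prop:ap}
For small $\delta$, and with $C$ independent of $T$, every $\delta$-solution on $[0,T]$ satisfies
\begin{equation}\label{slave}
\wn{(w_t,w_\xi)}_T\le C\big(d_1(U_0)+\wn{(w,s,b,b')}_T\big).
\end{equation}
If the linearization has no eigenvalue with $\re\lambda\ge0$, any two $\delta$-solutions satisfy
\begin{equation}\label{contr}
\wn{(w^1-w^2,s^1-s^2)}_T\le C\big(\|(w^1-w^2,s^1-s^2)(0)\|+\wn{b^1-b^2}_T\big).
\end{equation}
\end{prop}

\begin{proof}
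Let $W=P(w^1-w^2)$, $S=s^1-s^2$ and $\Lambda^\sharp=P\cA P^{-1}$, with $P$ and $\cA$ evaluated on the first solution. The quantities $P-I$, $P_t$, $P_\xi$, $\Lambda^\sharp-\Lambda$ and $\partial_t\Lambda^\sharp$ are $O(\delta)$. Since $|S'|\le C(\|W(t)\|+|S|)$ and $|w^2_\xi|\le\delta$, the terms
\[
(\cA^1-\cA^2)w^2_\xi\qquad\text{and}\qquad H^1-H^2-Q(\xi)(w^1-w^2)
\]
are $O(\delta)(\|W(t)\|+|S|)$. Here superscripts show on which solution a coefficient is evaluated. Taylor's formula treats $\Gamma$ and $\Gamma_0$ in the same way. So $(W,S)$ solves \eqref{L}, \eqref{coef} with
\[
\|f(t)\|+|g|+|h|\le C\delta\big(\|W(t)\|+|S|\big)+C|b^1-b^2| .
\]
The weighted form of \eqref{full} gives \eqref{contr}.

For \eqref{slave}, take for the two solutions $(w,s)(\cdot+\eta)$ and $(w,s)$ on $[0,T-\eta]$, and divide $(W,S)$ by $\eta$. By Lemma \ref{lem:loc}, the initial values are $O(d_1(U_0)+\wn{(b,b')}_T)$ for small $\eta$. The difference quotient of $(w,s)$ is the time derivative of its average over $[t,t+\eta]$. An integration by parts therefore gives
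\[
\big\|K\big(e^{\beta t}(W,S)\big)\big\|\le C\wn{(w,s)}_T+C\delta\wn{W}_{T-\eta}.
\]
Apply the weighted form of \eqref{damp} and let $\eta\to0$. This bounds $w_t$, and then $w_\xi=\cA^{-1}(H-w_t)$.
\end{proof}

The same estimates show that a growing mode is a true instability.

\begin{prop}\label{prop:inst}
For either gas and any nozzle, if $D(\lambda_*)=0$ with $\re\lambda_*>0$, then the shock is unstable.
\end{prop}

\begin{proof}
Choose a real $\phi\in C_c^\infty(x_0,L)$ with $\int\phi\,e^{-\lambda_*\varpi}G_*\,dx\ne0$, where $G_*$ is taken at $\lambda_*$. Let $w_0$ correspond to $(\tilde\rho,\tilde u,\tilde p)=(0,\phi,0)$. The source $f=w_0$ adds $\phi$ to the second equation of \eqref{lin}, and hence adds this integral to the integrated form of \eqref{wr}. Since $D(\lambda_*)=0$, the resolvent problem at $\lambda_*$ with data $(w_0,0,0)$ has no solution. The solvable data are cut out by finitely many continuous linear conditions on $(f,g,h)$, with $f\in L^2$. They lie at a distance $d_*>0$ from $(w_0,0,0)$.

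Take $w(0)=\ep w_0$, $s(0)=0$ and $b=0$, with $\ep\le\delta_0$ small. Suppose that $d_0(U(t))$ never reaches $\delta_0$. By \eqref{slave} and continuation, the solution is global and is a $C\delta_0$-solution. Put $e(t)=\|w(t)\|_{L^2}+|w^\out(t)|+|s(t)|$. Then $(w,s)$ solves the linearization with
\[
\|f(t)\|_{L^2}+|g(t)|+|h(t)|\le C\delta_0\,e(t).
\]
Choose $\beta_*\in(0,\re\lambda_*)$ so that the line $\re\lambda=\beta_*$ has no eigenvalue. The norm $I$ of $e^{-\beta_*t}e(t)$ in $L^2(0,\infty)$ is finite. Apply Lemma \ref{lem:res} and Plancherel's theorem on that line to $(w-\ep e^{-t}w_0,s)$. This gives $I\le C\ep+C\delta_0I$, so $I\le C\ep$.

The Laplace transform of $(w,s)$ at $\lambda_*$ solves the resolvent problem. By the Cauchy--Schwarz inequality its data lie within $C\delta_0I$ of $(\ep w_0,0,0)$. Thus $\ep d_*\le C\delta_0\ep$, which is false for small $\delta_0$.
\end{proof}

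\subsection{Proof of Theorem \ref{main}.}
We distinguish three cases. Note that small admissible data exist for any small $s(0)$ and $b(0)$: take each component of $w(0)$ affine, with
\begin{equation}\label{affine}
w^\out(0)=0,\qquad w^\inn(0)=\Gamma\big(0,\alpha(s(0)),b(0)\big).
\end{equation}

Case 1. $a'(x_0)>0$. By Lemma \ref{lem:key} there is no eigenvalue with $\re\lambda\ge0$. Apply \eqref{contr} with the zero solution as the second solution, and then \eqref{slave}. This proves \eqref{decay} for $\delta$-solutions, and the continuation principle gives global existence.

If $b$ has period $T_*$, then \eqref{contr} shows that $(w,s)(t+T_*)-(w,s)(t)$ decays exponentially. So the translates $(w,s)(\cdot+jT_*)$ converge uniformly as $j\to\infty$. The limit is a periodic $\delta$-solution, and by \eqref{contr} it attracts all $\delta$-solutions with the same $b$. This proves (ii), and also (i) and (iii) in this case.

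Case 2. $a'(x_0)<0$. Then \eqref{widen} fails and we are under (H1). For real $\lambda\ge0$, \eqref{ref} gives $X,\Xi>0$, and $D=(\lambda+k)X+\lambda\Xi/M$. Thus $D(0)<0<D(|k|)$, and Proposition \ref{prop:inst} applies.

Case 3. $a'(x_0)=0$, with $b=0$. We treat $\alpha(t)=\alpha(s(t))$ as a slowly varying forcing. For a $\delta$-solution, $|a'(x_0+s)|\le C\delta$, so
\begin{equation}\label{slow}
|\alpha'(t)|\le C\delta\big(\|w(t)\|+|\alpha(t)|\big).
\end{equation}
The numbers $A(0)$ and $B(0)$ are real, so $\kappa:=vB(0)/A(0)>0$ by Lemma \ref{lem:key}. Lemma \ref{lem:disp}, with $\lambda=0$ and $(\varsigma,\alpha)=(-\kappa,1)$, gives a function $w_*(\xi)$ with
\[
\Lambda w_*'=Qw_*,\qquad w_*^\inn=Rw_*^\out+\partial_\alpha\Gamma(0),\qquad \bq\cdot w_*^\out+\partial_\alpha\Gamma_0(0)=-\kappa .
\]
Let $W=P(w-\alpha w_*)$. By \eqref{slow}, $(W,0)$ solves \eqref{L} with the constants $(\br,\bq,q_0)$ replaced by $(0,0,-1)$, and with forcing $O(\delta)(\|W(t)\|+|\alpha|)$. By Lemma \ref{lem:disp} with $\alpha=0$, an eigenvalue of this problem is either $-1$ or a zero of $A$. So none has $\re\lambda\ge0$. Taking $\beta$ small enough for this problem too, we get from \eqref{full}
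\[
\wn{W}_t\le C\ep_1+C\delta\wn{\alpha}_t,\qquad \ep_1:=\|w(0)\|+|\alpha(0)| .
\]
Integrating \eqref{slow} backward from $t$ gives
\[
\wn{\alpha}_t\le e^{\beta t}|\alpha(t)|+C\delta\beta^{-1}\wn{(W,\alpha)}_t .
\]
For small $\delta$ these two bounds imply $\|W(t)\|\le C\ep_1e^{-\beta t}+C\delta|\alpha(t)|$. Since $s'=-\kappa\alpha+O(\|W\|+\delta|\alpha|)$, we conclude that
\begin{equation}\label{ode}
|s'+\kappa\alpha(s)|\le\tfrac\kappa2|\alpha(s)|+C\ep_1e^{-\beta t},\qquad \|w(t)\|\le C\big(|\alpha(s)|+\ep_1e^{-\beta t}\big).
\end{equation}

Assume \eqref{widen}. Then, almost everywhere,
\begin{equation}\label{lyap}
|s|'\le-\tfrac\kappa2|\alpha(s)|+C\ep_1e^{-\beta t}.
\end{equation}
Hence $d_0(U(t))\le Cd_1(U_0)$. By \eqref{slave} the same bound holds for $d_1(U(t))$, so the solution is global. By \eqref{lyap}, $|s|$ converges and $\int_0^\infty|\alpha(s)|\,dt<\infty$, so $s\to0$. Then \eqref{ode} and \eqref{slave} give $d_1(U(t))\to0$. If $|\alpha(s)|\ge c_1|s|^m$, a large multiple of $(1+t)^{-1/(m-1)}$ is a supersolution of \eqref{lyap}. The same two estimates then give (iii).

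Assume that \eqref{widen} fails. If $\alpha$ has zeros $s_j\ne0$ tending to $0$, then $(w,s)=(0,s_j)$ are steady solutions, and the shock is not asymptotically stable. Otherwise $s\alpha(s)<0$ for all small $s$ on one side of $0$. Take $s(0)$ on that side and the data \eqref{affine}, so that $\ep_1=O(s(0)^2)$. If the shock were asymptotically stable, the solution would be a global $\delta$-solution. By \eqref{ode}, $|s|'\ge-C\ep_1e^{-\beta t}$ as long as $s\ne0$. Thus $|s(t)|\ge|s(0)|/2$ for all $t$ when $s(0)$ is small, a contradiction. This completes the proof of Theorem \ref{main}. \qed

\section{Unstable Nozzles}

We prove Theorem \ref{sharp}. By Proposition \ref{prop:inst} it suffices to produce a zero of $D$ with positive real part.

Fix the two states at the shock. Any smooth subsonic profile $u(y)>0$ on $[0,Y]$ with $u(0)=u_0$ comes from a nozzle. Indeed $c,\rho,a$ are determined by the constancy of the Bernoulli function, the entropy and the mass flux, and $x$ is determined by $dx=(c^2-u^2)c^{-1}dy$. We extend $a$ smoothly over a short interval to the left of $x_0$, where the supersonic flow exists. By \eqref{steady},
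\begin{equation}\label{k}
a'/a=-u_y/Z,\qquad k=-vu_y(0)/Z_0 .
\end{equation}

\subsection{Divergent Nozzles.}
Assume $\Phi(\gamma,M)<0$.

Step 1. A pipe followed by an abrupt expansion. Fix $k>0$ and $0<u_2<u_1<u_0$. Let $M_1$ and $Z_1$ be the values of $u/c$ and $Z$ when $u=u_1$. Every $M_1\in(0,M)$ occurs in this way. Take $Y=1$ and smooth profiles with $u_y<0$ and $u_y(0)=-kZ_0/v$. Let them fall from $u_0$ to nearly $u_1$ in a thin layer at $y=0$, and from nearly $u_1$ to $u_2$ in a thin layer at $y=1$.

As the layers shrink, $Z\to Z_1$ boundedly on $(0,1)$, so $F_*,G_*,\tau$ converge uniformly. The measure $-uu_y\,dy$ converges weakly to masses $(u_0^2-u_1^2)/2$ at $0$ and $(u_1^2-u_2^2)/2$ at $1$. Letting $u_2\to0$ afterwards, we obtain, locally uniformly in $\lambda$, the limits
\begin{equation}\label{limit}
X=\cosh\lambda,\qquad \Xi=\frac{Z_1}{Z_0}\sinh\lambda,\qquad J=\frac{u_0^2-u_1^2}{2u_0^2}\cosh\lambda+\frac{u_1^2}{2u_0^2}\,e^{-\lambda/M_1}.
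\end{equation}
The limit of $D$ is not identically zero, since its value at $0$ is $k(1+\mu/2)$. By Hurwitz's theorem it suffices to find $M_1<M$, $k>0$ and $\re\lambda>0$ such that $\lambda A+kB=0$ for the functions \eqref{limit}.

Step 2. The phases. For real $\varphi,\psi$, let $A_0$ and $B_0$ be given by \eqref{AB} with
\[
X=\cos\varphi,\qquad \Xi=i\sin\varphi,\qquad J=\tfrac12e^{-i\psi},
\]
and let $\Pi(\varphi,\psi)=A_0\bar B_0$. By \eqref{expand} with $\nu=0$ and $r=\sin^2\varphi$,
\[
\min_\psi\re\Pi=\ell(r)-\tfrac12\sqrt{n(r)} .
\]
So $\re\Pi<0$ at some point, while $\Pi(0,0)=(1-\theta/2)(1+\mu/2)>0$.

The zeros of $\Pi$ form a discrete set. Indeed $A_0=0$ requires
\[
\cos^2\varphi+(1-\theta)^2M^{-2}\sin^2\varphi=\theta^2/4,
\]
an analytic condition that fails at $\varphi=0$, and then $\psi$ is determined modulo $2\pi$. Likewise $B_0=0$ requires $\cos^2\varphi+\mu^2M^{-2}\sin^2\varphi=\mu^2/4$, which fails at $\varphi=\pi/2$.

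We can therefore join $(0,0)$ to a point with $\re\Pi<0$ by a path on which $\Pi\ne0$. Along it the continuous argument of $\Pi$ goes from $0$ to a value of modulus greater than $\pi/2$. Since $\Pi(-\varphi,-\psi)=\overline{\Pi(\varphi,\psi)}$, we may assume that this value is greater than $\pi/2$.

Step 3. A growing mode. For a large integer $j$ and $(\varphi,\psi)$ on the path, set
\[
\lambda=\frac1j+i(2\pi j+\varphi),\qquad M_1=\frac{2\pi j+\varphi}{2\pi\lfloor j/M+\sqrt j\rfloor+\psi}.
\]
Then $M_1<M$. As $j\to\infty$, we have $M_1\to M$ and $e^{-\lambda/M_1}\to e^{-i\psi}$ uniformly on the path. Hence, for the functions \eqref{limit}, $\lambda A\bar B/|\lambda|\to i\Pi$ uniformly. For large $j$ the continuous argument of $\lambda A\bar B$ thus goes from near $\pi/2$ to more than $\pi$. At some point of the path $\lambda A\bar B$ is a negative real number, and $k=-\lambda A/B>0$ has the required property. This proves Theorem \ref{sharp}(i).

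\subsection{Almost Straight Nozzles.}
Let $\Omega=1+1/M>2$, let $Y$ be a large multiple of $2\pi$, and take
\[
u(y)^2=u_0^2\Big(1-\frac{16}{\theta\Omega Y}\sin\Omega y\Big),\qquad\text{so that}\qquad -\frac{uu_y}{u_0^2}=\frac{8}{\theta Y}\cos\Omega y .
\]
Then $\|a-1\|_{C^m}=O(1/Y)$ for each $m$, and $0<k=O(1/Y)$ by \eqref{k}. Put $\lambda=i+\zeta/Y$, with $\zeta$ in a bounded set.

By \eqref{ref}, the functions $z_\pm=e^{\pm\lambda(y-Y)}(Z^{-1/2}F_*\pm Z^{1/2}G_*)$ satisfy
\[
\partial_yz_\pm=-\frac{Z_y}{2Z}\,e^{\pm2\lambda(y-Y)}z_\mp,\qquad \frac{Z_y}{Z}=\frac{\mathrm{const}}{Y}\cos\Omega y+O(Y^{-2}).
\]
Gronwall's inequality gives $z_\pm=O(1)$ and $\partial_yz_\pm=O(1/Y)$. Since $\Omega\ne2$, one integration by parts gives $z_\pm(y)=z_\pm(Y)+O(1/Y)$. Therefore, uniformly on $[0,Y]$ and up to errors $O(1/Y)$,
\begin{align*}
G_*&=\cosh\lambda(Y-y)+M\sinh\lambda(Y-y),\\
F_*/Z_0&=M\cosh\lambda(Y-y)+\sinh\lambda(Y-y).
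\end{align*}
Also $\tau=y/M+O(1/Y)$, because the first order term in $c/u$ is a multiple of $Y^{-1}\sin\Omega y$. With $\eta=y/Y$ we get
\[
e^{-\lambda\tau}G_*=\frac{1+M}{2}\,e^{-i\Omega y}e^{\zeta(1-\Omega\eta)}+\frac{1-M}{2}\,e^{i(2-\Omega)y}e^{-\zeta(1-\eta)-\zeta\eta/M}+O(1/Y).
\]
In the integral defining $J$, only the first term resonates with $\cos\Omega y$. As $Y\to\infty$ it follows that $D(\lambda)/\lambda=A+kB/\lambda$ converges, locally uniformly in $\zeta$, to
\[
A_\infty(\zeta)=(2-\theta)\cosh\zeta+\Big(M+\frac{1-\theta}{M}\Big)\sinh\zeta-2(1+M)\int_0^1e^{\zeta(1-\Omega\eta)}\,d\eta .
\]
Now $A_\infty(0)=-\theta-2M<0$. For large real $\zeta$ the integral is $O(e^\zeta/\zeta)$, so $A_\infty(\zeta)>0$. Hence $A_\infty$ has a positive zero. By Hurwitz's theorem, $D$ has a zero with positive real part for all large $Y$. This proves Theorem \ref{sharp}(ii). \qed

\end{document}
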